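\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Snap}{Snap}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\SRips}{SRips}
\DeclareMathOperator{\diam}{diam}

\title{A Linear-Size Multicover Bifiltration from Nested Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multicover bifiltration of a finite set $X\subset\R^d$ records, for each
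$r$ and $k$, the region covered by at least $k$ of the balls of radius $r$
centered in $X$. Alonso proved that, for fixed $d$ and $\epsilon$, it has a
simplicial $(1+\epsilon)$-approximation of size $O(\abs X)$, and that the same
holds for the subdivision Rips bifiltration of a doubling metric space. We give
a shorter, elementary and self-contained proof of both results, with the same
running time. The bifiltration that we construct is moreover one-critical:
every simplex enters at a single grade.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that the multicover bifiltration has an
approximation of linear size. Let $X$ be a set of $n$ points in $\R^d$, with an
arbitrary norm, and write $B(x,r)$ for the closed ball with center $x$ and
radius $r$. The \emph{multicover bifiltration} consists of the spaces
\[
  \Cov(r,k)\coloneqq\{p\in\R^d \mid p\in B(x,r)\text{ for at least $k$ points }x\in X\},
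  \qquad r\ge0,\ k\ge1,
\]
which grow when $r$ increases or $k$ decreases.

The result that we reprove is due to Alonso~\cite{alonso}. Fix $d$ and
$0<\epsilon\le1$. We construct a simplicial bifiltration $K$ that is weakly
equivalent (Theorem~\ref{thm:nerve}) to a bifiltration $\Snap$ of subsets of
$\R^d$ satisfying
\[
  \Cov(r,k)\subset\Snap((1+3\epsilon)r,k)
  \quad\text{and}\quad
  \Snap(r,k)\subset\Cov((1+\epsilon)r,k)
\]
for all $r$ and $k$ (Theorem~\ref{thm:approx}). After replacing $\epsilon$ by
$\epsilon/3$, this makes $K$ a $(1+\epsilon)$-approximation of $\Cov$ in the
sense of homotopy interleavings. The bifiltration $K$ has $O(n)$ simplices in
total, over all dimensions and all $k$ (Theorem~\ref{thm:size}). For the
Euclidean and $\ell^\infty$ norms, the two for which~\cite{alonso} gives an
algorithm, it can be computed in time $O(n\log\Delta)$, where the
\emph{spread} $\Delta$ is the diameter of $X$ divided by its shortest distance
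(Theorem~\ref{thm:time}). The same bounds hold for the subdivision Rips
bifiltration in bounded doubling dimension (Theorem~\ref{thm:rips}). In one
respect the conclusion is stronger than in~\cite{alonso}: each simplex has one
critical grade, instead of a bounded number.

The proof rests on two choices. First, we keep all $n$ balls at all scales, and
we move them. Their common radius grows in geometric steps, and at each step
their centers jump to a net, by no more than the gain in radius. The balls are
then nested by the triangle inequality. Second, a vertex of $K$ is a subset of
$X$, namely a union of \emph{clusters} of points whose balls have come to
coincide. Its multiplicity is its cardinality, which does not change with the
scale. A simplex of $K$ is a chain of such subsets taken from two consecutive
steps.

\subsection{Motivation and related work}

The multicover bifiltration describes a point cloud by scale and density at
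once, and is robust to outliers~\cite{bl-stability}. Sheehy's \emph{multicover
nerve theorem}~\cite{sheehy-nerve,cgs,bl-stability} models it by chains of
\v{C}ech simplices, of which there are exponentially many. The rhomboid
tiling~\cite{eo,cklo} gives exact models of size $O(n^{d+1})$. Buchet, Dornelas
and Kerber~\cite{bdk} obtained an approximation of linear size for bounded $k$,
and Alonso~\cite{alonso} removed the bound on $k$. We know of no other proof of
his theorem.

Alonso's balls stay in place, slow down at a prescribed rate, and disappear,
passing their weight to other balls. To obtain a simplicial model he lifts them
to cones and telescopes in $\R^{d+1}$, and applies a functorial nerve theorem
and Quillen's Theorem~A. The changing weights call for a second packing
argument, to count critical grades, and the changing radii lead to an LP-type
problem. Our complex is different from his and needs none of these steps. The
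only topological fact that we quote is the carrier lemma. We do retain his idea
that a net point should count for all the points that it represents.

\runin{Sparsification}
Linear-size approximations for $k=1$ begin with Sheehy~\cite{sheehy-linear} and
were simplified by Cavanna, Jahanseir and Sheehy~\cite{cjs}. Our size bound is
their charging argument. Moving points to nets or grid cells at geometrically
growing scales is also known for $k=1$, from Kerber and Sharathkumar~\cite{ks},
Dey, Fan and Wang~\cite{dfw}, and Botnan and Spreemann~\cite{bs}. It produces
towers of simplicial maps, which can be converted to filtrations by
coning~\cite{kerber-schreiber}. One may view $K$ as a mapping telescope of such
a tower of posets, in which the repeated copies of a subset of $X$ are
identified. This identification keeps the size linear.

\runin{Nerves}
Mapping a subdivided nerve affinely into a union of convex sets is a known way
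to prove nerve theorems; see Bauer, Kerber, Roll and Rolle~\cite[Section~3]{bkrr}.
Lemma~\ref{lem:nerve} adapts their argument to reprove the multicover nerve
theorem in the form that we need. The vertex deletions in
Lemma~\ref{lem:retract} are strong collapses in the sense of Barmak and
Minian~\cite{bm}.

\runin{General metric spaces}
For doubling metrics, Lesnick and McCabe~\cite{lm} approximate subdivision Rips
with skeleta of polynomial size. They thicken simplices on a net to subsets of
$X$, at geometrically separated scales, and these subsets are the closest
precursor of our vertices. We pass from \v{C}ech to Rips through $\ell^\infty$,
as in~\cite{cjs,alonso}. McCabe~\cite{mccabe} has shown that linear size is
impossible for arbitrary metric spaces.

\section{A snapped multicover bifiltration}

Throughout, $n\ge2$ and $0<\epsilon\le1$. For each \emph{level} $j\in\Z$ we put
\[
  r_j\coloneqq(1+\epsilon)^j,\qquad s_j\coloneqq r_j-r_{j-1}=\epsilon r_{j-1}.
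\]
The \emph{level of a radius} $r>0$ is the $j$ with $r_j\le r<r_{j+1}$.

\subsection{Nested clusters}

We use a standard hierarchy of nets; compare~\cite{hm}.

\begin{lemma}\label{lem:nets}
There are maps $\pi_j\colon X\to X$ for $j\in\Z$, with images $N_j$, such that
\begin{enumerate}
  \item $\norm{x-\pi_j(x)}\le s_j$ for all $x\in X$,
  \item distinct points of $N_j$ are more than $s_j/4$ apart, and
  \item $N_j\subset N_i$ and $\pi_j\circ\pi_i=\pi_j$ whenever $i\le j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x_0\in X$, and let $M_l=\{x_0\}$ for all integers $l$ with
$2^l>\max_{x\in X}\norm{x-x_0}$. For each smaller $l$ in turn, extend $M_{l+1}$
to a maximal subset $M_l\subset X$ with pairwise distances at least $2^l$. Let
$p_l$ send each point of $X$ to a nearest point of $M_l$. By maximality, $p_l$
moves points by less than $2^l$, and it is the identity for all sufficiently
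small $l$.

The composite $q_l\coloneqq p_l\circ p_{l-1}\circ\cdots$ therefore makes sense
and moves points by less than $2^{l+1}$. Every factor fixes $M_l$ pointwise, so
$q_l$ has image $M_l$ and $q_l\circ q_l=q_l$. It follows that
$q_{l'}\circ q_l=q_{l'}$ for $l\le l'$. Take $\pi_j\coloneqq q_l$, where
$2^{l+1}\le s_j<2^{l+2}$.
\end{proof}

We call the nonempty fibers of $\pi_j$ the \emph{$j$-clusters}. By (3), each
$j$-cluster contains its \emph{center} in $N_j$, and is a union of $i$-clusters
for every $i\le j$.

\subsection{Snapped balls}

\begin{definition}
The \emph{snapped ball} of $x\in X$ at level $j$ is
$B_j(x)\coloneqq B(\pi_j(x),r_j)$.
\end{definition}

\begin{lemma}\label{lem:balls}
We have $B(x,r_{j-1})\subset B_j(x)\subset B(x,r_{j+1})$ and
$B_{j-1}(x)\subset B_j(x)$.
\end{lemma}
\begin{proof}
The first two inclusions hold because
$\norm{x-\pi_j(x)}\le r_j-r_{j-1}\le r_{j+1}-r_j$. Applying the first one to
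$y=\pi_{j-1}(x)$ gives $B_{j-1}(x)=B(y,r_{j-1})\subset B_j(y)=B_j(x)$.
\end{proof}

\subsection{The snapped multicover}

\begin{definition}
For a radius $r>0$ of level $j$, the \emph{snapped multicover} is
\[
  \Snap(r,k)\coloneqq\{p\in\R^d\mid p\in B_j(x)\text{ for at least $k$ points }x\in X\}.
\]
We also set $\Snap(0,k)\coloneqq\Cov(0,k)$.
\end{definition}

Since $x\in B_{j-1}(x)\subset B_j(x)$ for all $j$, these spaces form a
bifiltration.

\begin{theorem}\label{thm:approx}
For all $r\ge0$ and $k\ge1$,
\[
  \Cov(r,k)\subset\Snap((1+3\epsilon)r,k)
  \quad\text{and}\quad
  \Snap(r,k)\subset\Cov((1+\epsilon)r,k).
\]
\end{theorem}
\begin{proof}
This is trivial for $r=0$. If $r$ has level $j$, Lemma~\ref{lem:balls} gives
\[
  B(x,r)\subset B(x,r_{j+1})\subset B_{j+2}(x)
  \quad\text{and}\quad
  B_j(x)\subset B(x,(1+\epsilon)r)
\]
for every $x\in X$. The level of $(1+3\epsilon)r$ is at least $j+2$, because
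$1+3\epsilon\ge(1+\epsilon)^2$.
\end{proof}

\section{A simplicial model}

\subsection{Equivalence and approximation}

We identify simplicial complexes with their geometric realizations. A
\emph{pointwise homotopy equivalence} $F\to G$ of bifiltrations is a family of
homotopy equivalences $F(r,k)\to G(r,k)$ that commute with the inclusions.
Bifiltrations joined by a zigzag of such maps are \emph{weakly equivalent}.
Suppose that $F$ and $G$ are weakly equivalent to $F'$ and $G'$, respectively,
and that $F'(r,k)\subset G'(cr,k)$ and $G'(r,k)\subset F'(cr,k)$ for all $r$ and
$k$. Then $F$ and $G$ are $c$-homotopy-interleaved~\cite{bl-universality,lm},
and $F$ is called a \emph{$c$-approximation} of $G$.

For a family $Q$ of subsets of $X$, the \emph{order complex} $\Ord(Q)$ has the
members of $Q$ as vertices and the chains
$\sigma_0\subsetneq\dots\subsetneq\sigma_t$ in $Q$ as simplices.

\subsection{The cluster subdivision bifiltration}

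For nonempty $\sigma\subset X$, let
$L_j(\sigma)\coloneqq\bigcap_{x\in\sigma}B_j(x)$. This is a convex set, which
grows with $j$ and shrinks when $\sigma$ is enlarged.

\begin{definition}
Let $Q_j$ be the family of nonempty unions $\sigma$ of $j$-clusters with
$L_j(\sigma)\ne\varnothing$, and let
$Q_j(k)\coloneqq\{\sigma\in Q_j\mid\abs\sigma\ge k\}$.
\end{definition}

If $2r_j$ is less than the shortest distance in $X$, then $\pi_j$ is the
identity and $Q_j$ consists of the singletons. The next lemma describes how
$Q_j$ changes from there on.

\begin{lemma}\label{lem:life}\leavevmode
\begin{enumerate}
  \item If $i\le j\le l$, then $Q_i\cap Q_l\subset Q_j$.
  \item If $\sigma\in Q_j$, then the union $\sigma^+$ of the $(j+1)$-clusters
        that meet $\sigma$ is in $Q_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a union $\sigma$ of $l$-clusters is a union of $j$-clusters, and
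$L_j(\sigma)\supset L_i(\sigma)$. For (2), points in the same $(j+1)$-cluster
have the same snapped ball at that level, so
$L_{j+1}(\sigma^+)=L_{j+1}(\sigma)\supset L_j(\sigma)$.
\end{proof}

\begin{definition}\label{def:K}
The \emph{cluster subdivision bifiltration} $K$ is given, for a radius $r>0$ of
level $j$, by
\[
  K(r,k)\coloneqq K_j(k)\coloneqq\bigcup_{i\le j}\Ord\bigl(Q_{i-1}(k)\cup Q_i(k)\bigr).
\]
The complex $K(0,1)$ consists of the singletons, as isolated vertices, and
$K(0,k)$ is empty for $k>1$.
\end{definition}

All these complexes are subcomplexes of the order complex of the nonempty
subsets of $X$. Thus a set that lies in many of the $Q_i$ is still only one
vertex.

\begin{theorem}[Snapped nerve theorem]\label{thm:nerve}
There is a pointwise homotopy equivalence $K\to\Snap$. Consequently, $K$ is a
$(1+3\epsilon)$-approximation of $\Cov$.
\end{theorem}

We prove this in Section~\ref{sec:nerve}. Neither it nor
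Theorem~\ref{thm:approx} involves the value of $d$.

\section{Size}\label{sec:size}

\subsection{Number of simplices}

The dimension enters the size and time bounds only through the following
\emph{packing property}.
\begin{itemize}
  \item[(P)] If $R\ge\delta>0$ and $x\in X$, then any subset of $X\cap B(x,R)$
  with pairwise distances at least $\delta$ has at most $(4R/\delta)^d$ points.
\end{itemize}
It holds for every norm on $\R^d$ by comparing volumes, as the open balls of
radius $\delta/2$ around these points are disjoint subsets of
$B(x,R+\delta/2)$.

\begin{theorem}\label{thm:size}
For fixed $d$ and $\epsilon$, the complex $\bigcup_{r,k}K(r,k)$ has $O(n)$
simplices.
\end{theorem}

We first note that each vertex has a local description.

\begin{lemma}\label{lem:local}
A set $\sigma\in Q_{j-1}\cup Q_j$ is determined by $\pi_{j-1}(\sigma)$, and
\[
  \diam\pi_{j-1}(\sigma)\le2r_{j+1}\le16s_{j-1}/\epsilon.
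\]
\end{lemma}
\begin{proof}
The set $\sigma$ is a union of $(j-1)$-clusters, so it is determined by their
centers and contains them. There is a point in $L_j(\sigma)$, and by
Lemma~\ref{lem:balls} it is within $r_{j+1}$ of all of $\sigma$. Finally,
$2r_{j+1}=2(1+\epsilon)^3s_{j-1}/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $h$ be the least integer with $\epsilon(1+\epsilon)^{h-2}\ge8$, so that
$s_{j+h}/4\ge2r_{j+1}$ for all $j$. Consider a chain in $Q_{j-1}\cup Q_j$, and
let $\sigma$ be its largest member.

If $\pi_{j-1}(\sigma)$ is a single point, then the chain consists of a single
cluster. Any two clusters, of any levels, are nested or disjoint, so there are
at most $2n-1$ such chains altogether.

Otherwise, $\pi_{j-1}(\sigma)$ contains two points at distance at most
$2r_{j+1}$. By Lemma~\ref{lem:nets}(2), one of them, say $x$, is not in
$N_{j+h}$. We charge the chain to the pair $(x,j)$. Since the nets are nested,
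each $x$ lies in $N_{j-1}\setminus N_{j+h}$ for at most $h+1$ values of $j$.

By Lemma~\ref{lem:local}, a chain charged to $(x,j)$ is determined by a chain
of subsets of $N_{j-1}\cap B(x,16s_{j-1}/\epsilon)$. By (P), this set has at
most $m\coloneqq\lfloor(256/\epsilon)^d\rfloor$ points. A chain of its subsets
is specified by giving, for each point, the position of the first member that
contains it, if any. Hence at most $(m+1)^m$ chains are charged to $(x,j)$, and
the total number of simplices is less than $\bigl(2+(h+1)(m+1)^m\bigr)n$.
\end{proof}

The constant is large. As in~\cite{alonso}, it comes from counting chains of
subsets of a neighborhood with $O(1/\epsilon)^d$ points.

\subsection{Critical grades}

Let $\xi=(\sigma_0\subsetneq\dots\subsetneq\sigma_t)$ be a simplex. Put
$r(\xi)=0$ if $\xi$ is a singleton vertex, and otherwise put $r(\xi)=r_j$ for
the first level $j$ with $\xi\in K_j(1)$. Directly from Definition~\ref{def:K},
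\[
  \xi\in K(r,k)\iff r\ge r(\xi)\ \text{ and }\ k\le\abs{\sigma_0}.
\]
So $K$ is one-critical, and the grade of $\xi$ is $(r(\xi),\abs{\sigma_0})$.

\section{Computation}\label{sec:computation}

We count arithmetic operations, comparisons and distance evaluations at unit
cost, and read $\log\Delta$ as at least $1$. We also need an \emph{intersection
test}, which decides whether a bounded number of balls of the same radius have
a common point. For the $\ell^\infty$ norm the balls are boxes, so it suffices
to test them in pairs. For the Euclidean norm we compare the radius with that
of the smallest ball enclosing the centers. That ball is the smallest
circumscribed ball of an affinely independent subset of the
centers~\cite{welzl}, and we can try all subsets. In both cases the test takes
constant time.

\begin{theorem}\label{thm:time}
Fix $d$, $\epsilon$, and a norm with a constant-time intersection test. The
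simplices of $K$ and their grades can be listed in time $O(n\log\Delta)$.
\end{theorem}

The proof occupies the rest of this section. Only $O(\log\Delta)$ levels
matter, so we can afford to spend linear time on each.

\subsection{Nets and neighbors}

We use the notation from the proof of Lemma~\ref{lem:nets}. Choose the unit of
length so that $\max_x\norm{x-x_0}=1$. Then $M_l=\{x_0\}$ for $l\ge1$, and the
shortest distance $\mu$ in $X$ is at least $1/\Delta$. Put $C=64/\epsilon$, and
let $G_l$ be the graph on $M_l$ that joins points at distance at most $C2^l$.
By (P), it has bounded degree.

We compute $M_l$, $p_l$ and $G_l$ for $l=0,-1,\dots$ in turn. Start with
$M_l=M_{l+1}$, scan $X$, and add each point that is at distance at least $2^l$
from the current $M_l$. Keep every $y\in M_l$ in a bucket attached to
$p_{l+1}(y)$. By (P), the buckets have bounded size. If $\norm{x-y}\le C2^l$,
then
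\[
  \norm{p_{l+1}(x)-p_{l+1}(y)}\le(C+4)2^l\le C2^{l+1}.
\]
So all points of the current $M_l$ within distance $C2^l$ of a given $x$ are
found in constant time, in the buckets of $p_{l+1}(x)$ and its neighbors in
$G_{l+1}$. The scan therefore takes time $O(n)$, and a second scan yields $p_l$
and $G_l$.

The first $l$ with $M_l=X$ satisfies $2^l\le\mu<2^{l+1}$. We know that $Q_j$
consists of the singletons when $2r_j<\mu$, and that $Q_j=\{X\}$ when
$s_j\ge8$. Thus we can determine a range of $O(\log\Delta)$ levels outside
which no simplex is added, and a bounded number of further rounds provides all
the nets for this range. Composing the maps $p_l$ from the bottom up gives each
$\pi_j$, and the sizes of its clusters, in time $O(n)$ per level.

\subsection{Simplices and grades}

We output the singletons with grade $(0,1)$, and then treat the levels $j$ in
increasing order. Let $l$ be the index used to define $\pi_{j-1}$, so that
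$N_{j-1}=M_l$ and $2^l>s_{j-1}/4$. By Lemma~\ref{lem:local}, each
$\sigma\in Q_{j-1}\cup Q_j$ is encoded by a clique $S=\pi_{j-1}(\sigma)$ of
$G_l$. There are $O(n)$ cliques, all of bounded size, and we go through them.

For a clique $S$, the cardinality of $\sigma=\pi_{j-1}^{-1}(S)$ is a sum of
$\abs S$ cluster sizes. The set $\sigma$ is a union of $j$-clusters exactly
when this equals the total size of the $j$-clusters with centers in $\pi_j(S)$.
Intersection tests on $S$ and $\pi_j(S)$ then decide whether $\sigma$ lies in
$Q_{j-1}$ and in $Q_j$. Listing the chains with largest member $\sigma$ also
takes constant time, since their members are encoded by subsets of $S$.

By Lemma~\ref{lem:life}(1), a set in $Q_j\setminus Q_{j-1}$ has not occurred at
any earlier level, and we give it a new name. A set in $Q_{j-1}$ keeps its
name. We store each name at the first point of the encoding clique, so that it
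can be looked up in constant time, and we re-encode the sets of $Q_j$ by
$\pi_j$ before moving on. A chain $\sigma_0\subsetneq\dots\subsetneq\sigma_t$
in $Q_{j-1}\cup Q_j$ is a new simplex exactly when it has a member outside
$Q_{j-1}$. In that case we output it with grade $(r_j,\abs{\sigma_0})$. Each
level takes time $O(n)$, which proves Theorem~\ref{thm:time}.

\section{The snapped nerve theorem}\label{sec:nerve}

We retract $K_j(k)$ onto the order complex of its last level, and compare that
complex with the snapped multicover by explicit maps.

\subsection{Retracting to the last level}

\begin{lemma}\label{lem:retract}
The complex $K_j(k)$ deformation retracts onto $\Ord(Q_j(k))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:life}(1), each vertex $\sigma\notin Q_j$ has a last level
$e(\sigma)<j$ with $\sigma\in Q_{e(\sigma)}$. Delete these vertices one at a
time, along with the simplices containing them. Do so in order of increasing
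$e(\sigma)$, and break ties by deleting larger sets first. What remains at the
end is $\Ord(Q_j(k))$, so it suffices to realize each deletion by a deformation
retraction.

Let $\sigma$ be next, put $e=e(\sigma)$, and let $\sigma^+\in Q_{e+1}(k)$ be as
in Lemma~\ref{lem:life}(2). This vertex differs from $\sigma$ and has not been
deleted. Let $\xi$ be a surviving simplex with vertex $\sigma$. We claim that
$\xi\cup\{\sigma^+\}$ is a surviving simplex too.

The chain $\xi$ lies in some $Q_{i-1}\cup Q_i$, and $i\le e+1$ because it
includes $\sigma$. So any member $\tau$ of $\xi$ occurs at some level at most
$e+1$. Having survived, $\tau$ also occurs at some level at least $e$. By
Lemma~\ref{lem:life}(1), $\tau\in Q_e\cup Q_{e+1}$. If $\tau\subset\sigma$,
then $\tau\subset\sigma^+$. If $\tau\supsetneq\sigma$, then $\tau\in Q_{e+1}$,
since otherwise it would have been deleted before $\sigma$. In this case $\tau$
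is a union of $(e+1)$-clusters, and so $\tau\supset\sigma^+$. Hence
$\xi\cup\{\sigma^+\}$ is a chain in $Q_e(k)\cup Q_{e+1}(k)$. As $e+1\le j$,
this proves the claim.

We may therefore slide $\sigma$ along the edge to $\sigma^+$, fixing the other
vertices and extending affinely over simplices. This is the required
retraction.
\end{proof}

\subsection{A single level}

We use the \emph{carrier lemma}~\cite[Lemma~10.1]{bjorner}. Let $f$ and $g$ be
continuous maps from a finite simplicial complex to a space $Y$. Suppose that
each simplex $\xi$ is assigned a contractible subspace $Y_\xi\subset Y$
containing $f(\xi)$ and $g(\xi)$, and that $Y_{\xi'}\subset Y_\xi$ whenever
$\xi'$ is a face of $\xi$. Then $f$ and $g$ are homotopic. Indeed, by induction
on dimension the homotopy is defined on the boundary of $\xi\times[0,1]$ with
values in $Y_\xi$, and it extends to the interior by contractibility.

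\begin{lemma}\label{lem:nerve}
Let $\pi\colon X\to\R^d$ be any map, let $\rho\ge0$ and $k\ge1$, and write
$L(\sigma)=\bigcap_{x\in\sigma}B(\pi(x),\rho)$. Let $Q$ be the family of unions
$\sigma$ of fibers of $\pi$ with $\abs\sigma\ge k$ and
$L(\sigma)\ne\varnothing$. Let $U$ be the set of points that lie in
$B(\pi(x),\rho)$ for at least $k$ points $x\in X$. If
$\phi\colon\Ord(Q)\to\R^d$ is affine on simplices and
$\phi(\sigma)\in L(\sigma)$ for every vertex $\sigma$, then $\phi$ is a
homotopy equivalence from $\Ord(Q)$ to $U$.
\end{lemma}
\begin{proof}
For $\sigma\in Q$, let $D(\sigma)$ be the subcomplex of chains whose members
all contain $\sigma$. It is a cone with apex $\sigma$, hence contractible. Its
vertices are mapped into the convex set $L(\sigma)$, so
\begin{equation}\label{eq:phi}
  \phi(D(\sigma))\subset L(\sigma)\subset U.
\end{equation}
In particular, $\phi$ takes values in $U$.

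We construct a homotopy inverse. If $L(\sigma)=\varnothing$ for some
$\sigma\subset X$, then the function
$p\mapsto\max_{x\in\sigma}\norm{p-\pi(x)}$ has a minimum greater than $\rho$.
Choose $\theta>0$ so that these finitely many minima all exceed $\rho+\theta$.
For $p\in U$ and $t\in[0,\theta]$, the sets
\[
  A_t(p)\coloneqq\{x\in X\mid\norm{p-\pi(x)}\le\rho+t\}
\]
then belong to $Q$, and they form a chain as $t$ varies. Let $\psi(p)$ be the
point of $\Ord(Q)$ whose barycentric coordinate at $\sigma$ is the fraction of
$t\in[0,\theta]$ with $A_t(p)=\sigma$. The map $\psi$ is continuous, because
$A_t(p)=A_t(q)$ for all $t$ outside $n$ intervals of length at most
$\norm{p-q}$. If $p\in L(\sigma)$ with $\sigma\in Q$, then every $A_t(p)$
contains $\sigma$, so
\begin{equation}\label{eq:psi}
  \psi(L(\sigma))\subset D(\sigma).
\end{equation}

Each $p\in U$ lies in the convex set $L(A_0(p))\subset U$, and by
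\eqref{eq:psi} and \eqref{eq:phi} so does $\phi\psi(p)$. The straight-line
homotopy thus joins $\phi\psi$ to the identity of $U$. Conversely, assign to a
simplex with least member $\sigma$ the cone $D(\sigma)$. This cone contains the
simplex and, by \eqref{eq:phi} and \eqref{eq:psi}, its image under $\psi\phi$.
Passing to a face can only enlarge the least member, and so shrink the cone. By
the carrier lemma, $\psi\phi$ is homotopic to the identity.
\end{proof}

\subsection{Assembling the levels}

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
We define one map $\phi\colon\bigcup_{r,k}K(r,k)\to\R^d$, affine on simplices.
Put $\phi(\{x\})=x$. For any other vertex $\sigma$, let $\phi(\sigma)$ be a
point of $L_b(\sigma)$, where $b$ is the first level with $\sigma\in Q_b$. By
Lemma~\ref{lem:balls}, $\phi(\sigma)\in L_j(\sigma)$ whenever $\sigma$ is a
vertex of $K_j(k)$.

Let $r>0$ have level $j$. A simplex of $K_j(k)$ with least member $\sigma$ is
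mapped into the convex set $L_j(\sigma)\subset\Snap(r,k)$, so we have maps
\[
  \Ord(Q_j(k))\hookrightarrow K(r,k)\xrightarrow{\ \phi\ }\Snap(r,k).
\]
The first is a homotopy equivalence by Lemma~\ref{lem:retract}. The composite
is one by Lemma~\ref{lem:nerve}, with $\pi=\pi_j$ and $\rho=r_j$. Hence the
second is one as well. For $r=0$, the map $K(0,k)\to\Snap(0,k)$ is a bijection
of finite discrete spaces. All these maps are restrictions of $\phi$, so they
commute with the inclusions. The last assertion of the theorem follows from
Theorem~\ref{thm:approx}.
\end{proof}

\section{Subdivision Rips}

Now let $(X,\partial)$ be a metric space with $n$ points. Its \emph{subdivision
Rips bifiltration}~\cite{sheehy-nerve} is
\[
  \SRips(r,k)\coloneqq\Ord\bigl(\{\sigma\subset X\mid\diam\sigma\le2r,\ \abs\sigma\ge k\}\bigr).
\]
The space has \emph{doubling dimension} at most $d$ if each of its balls is
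covered by at most $2^d$ balls of half the radius.

\begin{theorem}\label{thm:rips}
Fix $d$ and $\epsilon$. If $X$ has doubling dimension at most $d$, then
$\SRips$ has a one-critical simplicial $(1+3\epsilon)$-approximation with
$O(n)$ simplices, which can be computed in time $O(n\log\Delta)$.
\end{theorem}
\begin{proof}
Embed $X$ isometrically in $(\R^n,\ell^\infty)$ by
$x\mapsto(\partial(x,y))_{y\in X}$, and form $\Cov$ and $K$ there. The balls of
radius $r$ around the points of $\sigma$ meet exactly when
$\diam\sigma\le2r$, and then they all contain the center of the bounding box of
$\sigma$. Send each vertex $\sigma$ to this center and extend affinely. By
Lemma~\ref{lem:nerve}, with $\pi$ the embedding and $\rho=r$, this is a
pointwise homotopy equivalence $\SRips\to\Cov$. By Theorem~\ref{thm:nerve}, $K$
is therefore a $(1+3\epsilon)$-approximation of $\SRips$.

Property (P) holds with the doubling dimension in place of the ambient one. To
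see this, take the least $i$ with $2^i>2R/\delta$. A ball of radius $R$ in $X$
is covered by at most $2^{di}\le(4R/\delta)^d$ balls of radius less than
$\delta/2$, and none of these contains two points at distance at least
$\delta$. So Sections~\ref{sec:size} and~\ref{sec:computation} apply unchanged.
The intersection test only compares values of $\partial$ with twice the radius,
and the embedding is never computed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alonso}
\'A.~J. Alonso.
A sparse multicover bifiltration of linear size.
In \emph{SoCG 2025}, LIPIcs 332, 6:1--6:18, 2025. Full version: arXiv:2411.06986.

\bibitem{bm}
J.~A. Barmak and E.~G. Minian.
Strong homotopy types, nerves and collapses.
\emph{Discrete Comput. Geom.}, 47:301--328, 2012.

\bibitem{bkrr}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
\emph{Expo. Math.}, 41(4):125503, 2023.

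\bibitem{bjorner}
A.~Bj\"orner.
Topological methods.
In \emph{Handbook of Combinatorics}, pages 1819--1872. Elsevier, 1995.

\bibitem{bl-universality}
A.~J. Blumberg and M.~Lesnick.
Universality of the homotopy interleaving distance.
\emph{Trans. Amer. Math. Soc.}, 376:8269--8307, 2023.

\bibitem{bl-stability}
A.~J. Blumberg and M.~Lesnick.
Stability of 2-parameter persistent homology.
\emph{Found. Comput. Math.}, 24:385--427, 2024.

\bibitem{bs}
M.~B. Botnan and G.~Spreemann.
Approximating persistent homology in Euclidean space through collapses.
\emph{Appl. Algebra Engrg. Comm. Comput.}, 26:73--101, 2015.

\bibitem{bdk}
M.~Buchet, B.~B. Dornelas, and M.~Kerber.
Sparse higher order \v{C}ech filtrations.
\emph{J. ACM}, 71(4):1--23, 2024.

\bibitem{cgs}
N.~J. Cavanna, K.~P. Gardner, and D.~R. Sheehy.
When and why the topological coverage criterion works.
In \emph{SODA 2017}, pages 2679--2690, 2017.

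\bibitem{cjs}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
A geometric perspective on sparse filtrations.
In \emph{CCCG 2015}, pages 116--121, 2015.

\bibitem{cklo}
R.~Corbet, M.~Kerber, M.~Lesnick, and G.~Osang.
Computing the multicover bifiltration.
\emph{Discrete Comput. Geom.}, 70(2):376--405, 2023.

\bibitem{dfw}
T.~K. Dey, F.~Fan, and Y.~Wang.
Computing topological persistence for simplicial maps.
In \emph{SoCG 2014}, pages 345--354, 2014.

\bibitem{eo}
H.~Edelsbrunner and G.~Osang.
The multi-cover persistence of Euclidean balls.
\emph{Discrete Comput. Geom.}, 65(4):1296--1313, 2021.

\bibitem{hm}
S.~Har-Peled and M.~Mendel.
Fast construction of nets in low-dimensional metrics and their applications.
\emph{SIAM J. Comput.}, 35(5):1148--1184, 2006.

\bibitem{kerber-schreiber}
M.~Kerber and H.~Schreiber.
Barcodes of towers and a streaming algorithm for persistent homology.
\emph{Discrete Comput. Geom.}, 61:852--879, 2019.

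\bibitem{ks}
M.~Kerber and R.~Sharathkumar.
Approximate \v{C}ech complexes in low and high dimensions.
arXiv:1307.3272, 2013.

\bibitem{lm}
M.~Lesnick and K.~McCabe.
Sparse approximation of the subdivision-Rips bifiltration for doubling metrics.
arXiv:2408.16716, 2024.

\bibitem{mccabe}
K.~McCabe.
Lower bounds for approximating the Vietoris--Rips filtration.
arXiv:2607.06524, 2026.

\bibitem{sheehy-nerve}
D.~R. Sheehy.
A multicover nerve for geometric inference.
In \emph{CCCG 2012}, 2012.

\bibitem{sheehy-linear}
D.~R. Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
\emph{Discrete Comput. Geom.}, 49(4):778--796, 2013.

\bibitem{welzl}
E.~Welzl.
Smallest enclosing disks (balls and ellipsoids).
In \emph{New Results and New Trends in Computer Science}, LNCS 555, pages
359--370. Springer, 1991.

\end{thebibliography}

\end{document}
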